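\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\calz}{\mathcal{Z}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zg}{\gamma}
\newcommand{\zO}{\Omega}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
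\newcommand{\cmp}{\textup{CMP}\,}
\newcommand{\scmp}{\underline{\textup{CMP}}\,}
\newcommand{\curv}{\textup{Curv}(\cals)}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\uPhi}{\underline{\Phi}}

\title{Checkerboard surfaces and syzygies over 2-Calabi-Yau tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schiffler and Serhiyenko described the syzygies over a dimer tree algebra by the 2-diagonals of a checkerboard polygon, and asked what happens when the dual graph of the quiver has cycles. We answer this question for all finite-dimensional Jacobian algebras of dimer models without interior vertices. To such an algebra we associate a checkerboard surface, which can have any genus and any number of boundary components. We prove that the stable syzygy category is triangle equivalent to a category of arcs and closed curves on this surface. Projective resolutions, extensions and Auslander-Reiten triangles can be read off from the curves. We also disprove the conjecture that the indecomposable syzygies over a dimer tree algebra are $\tau$-rigid.
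\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Overview}
Over a 2-Calabi-Yau tilted algebra $B$, the syzygies form a Frobenius category. Its stable category $\scmp B$ is the singularity category of $B$, and it is 3-Calabi-Yau \cite{Bu,KR}. Schiffler and Serhiyenko described $\scmp B$ when $B$ is a \emph{dimer tree algebra}, that is, the Jacobian algebra of a quiver made of oriented cycles whose dual graph is a tree. Their model is the category of 2-diagonals in a polygon with a checkerboard pattern. It was established in \cite{SS1} when all chordless cycles are triangles, and in \cite{SS2} for all dimer tree algebras.

We consider two problems that were left open in these papers. The first is whether the model extends to dual graphs with cycles, where the polygon has to be replaced by a surface \cite[Remark 3.5]{SS1}. The second is the conjecture that indecomposable syzygies over dimer tree algebras are $\tau$-rigid \cite[Conjecture 8.3]{SS1}.

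\subsubsection*{Main results}
We call $B$ a \emph{dimer graph algebra} if it is finite-dimensional and is the Jacobian algebra of a dimer model on an oriented surface with all vertices on the boundary, see Definition~\ref{def B}. Dimer tree algebras are the case where the dual graph is a tree.

To $B$ we associate an oriented surface $\cals$ with marked points on the boundary, whose signs alternate, and an arc $\rho(i)$ in $\cals$ for every vertex $i$ of the quiver. A \emph{2-arc} is an arc from a negative to a positive marked point that is not homotopic to a boundary segment. It may cross itself. A \emph{2-curve} is either a 2-arc, or a primitive oriented closed curve with an indecomposable local system. The 2-curves are the indecomposable objects of a triangulated category $\curv$, defined in Section~\ref{sect curv}, that depends only on the marked surface.

The \emph{rotation} $R$ moves both ends of a 2-arc clockwise to the next marked point, and it reverses the orientation of every 2-curve. A \emph{2-pivot} moves one end of a 2-arc clockwise by two marked points. For curves $X,Y$ in minimal position, $c(X,Y)$ is the number of points where $Y$ crosses $X$ from right to left, multiplied by the ranks of the local systems, if any.

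\begin{thm}\label{main thm}
Let $B$ be a dimer graph algebra with checkerboard surface $\cals$. There is a triangle equivalence
\[F\colon\curv\to\scmp B.\]
In particular, the indecomposable non-projective syzygies are in bijection with the 2-curves. Moreover, the following hold for all 2-curves $X,Y$.
\begin{itemize}
\item[(a)] $F\rho(i)\cong\rad P(i)$ for every vertex $i$.
\item[(b)] $F(RX)\cong\zO FX$ and $F(R^2X)\cong\tau^{-1}FX$, where $\tau$ is the Auslander-Reiten translation of $\scmp B$.
\item[(c)] The minimal projective presentation of the indecomposable module $FX$ has the form
\[\bigoplus_i P(i)^{c(\rho(i),X)}\longrightarrow\bigoplus_i P(i)^{c(X,\rho(i))}\longrightarrow FX\longrightarrow 0.\]
\item[(d)] If $X$ or $Y$ is an arc, then $\dim\Ext^1_B(FX,FY)=c(X,Y)$.
\item[(e)] If $\zg$ is a 2-arc with 2-pivots $\zg',\zg''$, there is an Auslander-Reiten triangle
\[F\zg\to F\zg'\oplus F\zg''\to F(R^2\zg)\to\zO^{-1}F\zg,\]
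in which boundary segments are read as zero.
\end{itemize}
\end{thm}

When $\cals$ is a disc we recover the equivalences of \cite{SS1,SS2}, see Remark~\ref{rem disc}. Our proof does not use them. The second problem has a negative answer, already in the setting of the main theorem of \cite{SS1}.

\begin{thm}\label{thm tau}
There is a dimer tree algebra with ten vertices, all of whose chordless cycles are triangles, that has an indecomposable syzygy which is not $\tau$-rigid.
\end{thm}

\subsubsection*{A small example}
Let $Q$ have vertices $a_k,b_k$ for $k\in\mathbb Z/4$, and arrows $a_k\to b_k$ and $b_k\to a_{k\pm1}$. The potential is the alternating sum of the four squares $a_k\to b_k\to a_{k+1}\to b_{k+1}\to a_k$. The paths $a_k\to b_k\to a_{k\pm1}\to b_{k\pm1}$ are zero, so $B$ is finite-dimensional. The surface $\cals$ is an annulus with four marked points on each boundary component, and its core curve crosses each $\rho(i)$ once. With one of its orientations, the core curve gives a family of pairwise non-isomorphic syzygies $M_\lambda$, $\lambda\in\kb^*$, with presentations
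\[P(a_1)\oplus P(b_1)\oplus P(a_3)\oplus P(b_3)\to P(a_0)\oplus P(b_0)\oplus P(a_2)\oplus P(b_2)\to M_\lambda\to0 .\]
On the arcs joining the two boundary components, $R^4$ acts as the square of a Dehn twist. The corresponding syzygies are therefore not periodic. Neither phenomenon occurs over a dimer tree algebra.

\subsubsection*{Applications}
Among dimer graph algebras, the dimer tree algebras are exactly those of finite Cohen-Macaulay type. The singularity category depends only on the genus of $\cals$ and on the numbers of marked points on the boundary components. The rigid indecomposable syzygies correspond to the arcs without self-crossings, and all minimal projective resolutions grow at most linearly. These statements are proved in Section~\ref{sect cons}. Every topological type of surface with boundary occurs, by Example~\ref{ex genus}.

\subsubsection*{A few words about the proof}
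The proof in \cite{SS1} uses a finite Auslander-Reiten component, and the proof in \cite{SS2} reduces the quiver to a single cycle. Neither is possible here. Instead of attaching a matrix to each curve, we construct a functor in the opposite direction. It sends a $B$-module $M$ to an iterated extension of the arcs $\rho(i)$, with one copy of $\rho(i)$ for each composition factor $S(i)$ of $M$. Theorem~\ref{thm criterion} gives a general criterion for such a functor to induce an equivalence. Its two hypotheses reduce to elementary facts about the checkerboard pattern: the only polygons bounded by the $\rho(i)$ are the shaded tiles, and every 2-curve crosses the $\rho(i)$ in both directions. We rely on the standard description of Fukaya categories of surfaces, which is recalled in Section~\ref{sect fukaya}.

\subsubsection*{Related work}
The construction of $\cals$ extends that of the polygon in \cite{SS1,SS2}, from which we also take the notions of radical line, rotation and 2-pivot. Some dimer tree algebras had been treated earlier by Lu \cite{Lu}. Skew group algebras of dimer tree algebras were studied in \cite{SS3}, and reduction at a vertex in \cite{SS4}. For 3-preprojective algebras, Iyama and Oppermann identified $\scmp B$ with a generalized cluster category \cite{IO}.

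Several ideas in the proof come from other settings. For dimer models on closed surfaces, Bocklandt \cite{Boc} related matrix factorizations to the Fukaya category of the mirror surface, and Cho, Hong and Lau \cite{CHL} obtained the Jacobian algebra as the Maurer-Cartan algebra of a collection of curves. Proposition~\ref{prop MC} is a version of their computation for arcs. Christ \cite{Ch} obtained the cluster categories of surfaces from 1-periodic Fukaya categories by factoring out the boundary arcs, and $\curv$ is a 2-periodic analogue. In Dynkin type, Keller and Scherotzke \cite{KS} constructed Gorenstein categories from configurations of objects in a derived category. Theorem~\ref{thm criterion} is in the same spirit.

\subsubsection*{Future directions}
We do not treat dimer models with interior vertices, dual graphs with cycles of odd length, or infinite-dimensional Jacobian algebras. It also remains to decide which 2-arcs give $\tau$-rigid modules.

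\section{Preliminaries}

Throughout, $\kb$ is an algebraically closed field and $D=\Hom_\kb(-,\kb)$. Modules are finite-dimensional right modules, and paths are composed from left to right. We write $P(i)$ and $S(i)$ for the indecomposable projective and the simple module at a vertex $i$.

\subsection{Syzygies over Jacobian algebras}\label{sect CM}
Let $B$ be Iwanaga-Gorenstein of dimension at most 1. The submodules of projective modules are then the modules $M$ with $\Ext^1_B(M,B)=0$. They form a Frobenius category $\cmp B$, whose stable category $\scmp B$ is triangulated with shift $\zO^{-1}$ \cite{Bu}.

A finite-dimensional Jacobian algebra is 2-Calabi-Yau tilted \cite{Am}. By \cite{KR}, it is therefore Iwanaga-Gorenstein of dimension at most 1, and $\scmp B$ is 3-Calabi-Yau. In particular $\tau^{-1}=\zO^2$ in $\scmp B$.

\subsection{Iyama-Yoshino reduction}\label{sect IY}
Let $\calw$ be a Hom-finite Krull-Schmidt triangulated category. Let $\Delta$ be an object such that $\Ext^1(\Delta,\Delta)=0$ and
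\[\calz:=\{X\mid\Ext^1(\Delta,X)=0\}=\{X\mid\Ext^1(X,\Delta)=0\}.\]
Let $\calu$ be the quotient of $\calz$ by the morphisms that factor through $\add\Delta$. By \cite[Theorem 4.2]{IY}, $\calu$ is triangulated. Its shift $\sh1$ is defined by triangles $Y\to\Delta_Y\to Y\sh1\to Y[1]$ with $\Delta_Y\in\add\Delta$ and $Y\sh1\in\calz$. Applying $\Hom(X,-)$ to such a triangle gives
\begin{equation}\label{eq IY}
\Hom_\calu(X,Y\sh1)\cong\Ext^1_\calw(X,Y)\qquad\text{for }X,Y\in\calz .
\end{equation}
The triangles of $\calu$ are obtained, by means of \eqref{eq IY}, from the triangles of $\calw$ whose three terms lie in $\calz$.

\subsection{The Fukaya category of a marked surface}\label{sect fukaya}
A \emph{marked surface} $\cals$ is a compact connected oriented surface with nonempty boundary, together with a positive even number of marked points on each boundary component. The marked points carry signs that alternate along the boundary. \emph{Clockwise} motion along the boundary keeps $\cals$ on the right.

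All curves are oriented, non-contractible and considered up to homotopy. The ends of an arc are marked points. Curves are in \emph{minimal position} if their lifts to the universal cover $\widetilde\cals$ are embedded, and two lifts that cross have no other common point, not even an endpoint. To compare a curve with itself we use two parallel copies.

Let $\calw$ be the homotopy category of twisted complexes over the $\mathbb Z/2$-graded partially wrapped Fukaya category of $\cals$, with one stop on each boundary segment \cite{Au,HKK,LP}. It has an algebraic description. Cut $\cals$ into a disc along arcs from negative to positive points, and add an arc parallel to each boundary segment but one. This is a full formal arc system in the sense of \cite[Section 3.4]{HKK}. It identifies $\calw$ with the 2-periodic derived category of a gentle algebra of finite global dimension. In particular, $\calw$ is Hom-finite and Krull-Schmidt.

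We use the following four known facts.

\smallskip
\noindent\textbf{(W1) Objects.} The indecomposable objects of $\calw$ correspond bijectively to the arcs and to the primitive closed curves with an indecomposable local system. The shift $[1]$ reverses the orientation, and $[2]\cong\mathrm{id}$. This is \cite[Theorem 4.3]{HKK}, where it is stated for $\mathbb Z$-gradings. For $\mathbb Z/2$-gradings see \cite[Theorem 4.2]{AS}.

\smallskip
\noindent\textbf{(W2) Morphisms.} Let $X,Y$ be in minimal position, and let at least one of them be an arc. There are no bigons, so the Floer differential vanishes, and $\Hom(X,Y)\oplus\Ext^1(X,Y)$ has the following basis.
\begin{itemize}
\item Each crossing point contributes one element, or $r$ elements if there is a local system of rank $r$. These are odd if and only if $Y$ crosses $X$ from right to left.
\item An end of $X$ and an end of $Y$ at the same marked point contribute one element, called a \emph{chord}, if the end of $Y$ follows the end of $X$ clockwise around that point. The chord is even if and only if both arcs start there or both terminate there.
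\end{itemize}

\smallskip
\noindent\textbf{(W3) Products.} Consider finitely many embedded arcs in minimal position and without triple crossings. The $A_\infty$-category on these arcs has a minimal model, on the bases of (W2), with the following property. Let $x_1,\dots,x_d$ be composable odd basis elements given by crossing points. They link $d+1$ lifts of arcs in $\widetilde\cals$. Suppose that these lifts are pairwise distinct, so that no perturbation is needed. Then the coefficient of a basis element $y$ in $\mu^d(x_d,\dots,x_1)$ is the signed number of immersed polygons with sides on the arcs and with convex corners $y,x_1,\dots,x_d$, in counterclockwise order.

Since the $x_k$ are odd, the sides of such a polygon are either all oriented counterclockwise or all oriented clockwise. The sign is $1$ in the first case and $(-1)^d$ in the second. See \cite[Section 13b]{Se1} and \cite[Section 7]{Se2}.

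\smallskip
\noindent\textbf{(W4) Triangles.} For an arc $\zg$, let $\zg_{ab}$ be obtained by moving the starting point $a$ steps and the terminal point $b$ steps clockwise. If $\zg_{10}$ and $\zg_{01}$ are non-contractible, there is an Auslander-Reiten triangle
\[\zg\to\zg_{10}\oplus\zg_{01}\to\zg_{11}\to\zg[1]\]
whose four components are, up to sign, the chords at the fixed ends. The first two components fit into triangles
\[\sigma\to\zg\to\zg_{10}\to\sigma[1],\qquad\sigma'\to\zg\to\zg_{01}\to\sigma'[1].\]
Here $\sigma$ and $\sigma'$ are the boundary segments swept out by the moving end. They are oriented so that $\sigma$ starts where $\zg$ starts, and $\sigma'$ terminates where $\zg$ terminates. For the bounded derived category of a gentle algebra this is shown in \cite{Bob,OPS}, and the functor to the 2-periodic derived category preserves Auslander-Reiten triangles \cite{Fu}.

\subsection{The category of 2-curves}\label{sect curv}
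A \emph{boundary arc} is a boundary segment oriented from its negative to its positive end. Let $\Delta\in\calw$ be the direct sum of all boundary arcs.

No curve crosses $\Delta$. Each end of an arc $\zg$ gives one chord from $\Delta$ to $\zg$ and one chord from $\zg$ to $\Delta$. Both are even if this end is a negative starting point or a positive terminal point, and both are odd otherwise. By (W1) and (W2), the assumptions of Section~\ref{sect IY} hold, and the indecomposable objects of $\calz$ are the boundary arcs and the 2-curves.

\begin{definition}
The \emph{category of 2-curves} $\curv$ is the reduction $\calu$ of $\calw$ at $\Delta$.
\end{definition}

All chords between objects of $\calz$ are even. So if $X,Y$ are 2-curves and one of them is an arc, then
\begin{equation}\label{eq cross}
\dim\Hom_{\curv}(X,Y\sh1)=\dim\Ext^1_\calw(X,Y)=c(X,Y).
\end{equation}
In the notation of (W4), the 2-pivots of a 2-arc $\zg$ are $\zg_{20}$ and $\zg_{02}$, and $R\zg=\zg_{11}[1]$. For a closed curve, $RX=X[1]$.

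\begin{prop}\label{prop curv}
In $\curv$ we have $X\sh{-1}\cong RX$ for every 2-curve $X$. For every 2-arc $\zg$ there is an Auslander-Reiten triangle $\zg\to\zg_{20}\oplus\zg_{02}\to R^2\zg\to\zg\sh1$.
\end{prop}

\begin{proof}
If $X$ is closed, then $X[-1]\in\calz$, and the triangle $X[-1]\to0\to X\to X$ gives the claim.

Let $\zg$ be a 2-arc. Its ends have opposite signs and it is not a boundary segment, so $\zg_{ab}$ is non-contractible for $0\le a,b\le2$. By (W4), the cocones of $\zg\to\zg_{10}$ and $\zg_{10}\to\zg_{11}$ are boundary arcs. Since $\Delta$ is rigid, the octahedral axiom gives a triangle $R\zg\to\Delta'\to\zg\to\zg_{11}$ with $\Delta'\in\add\Delta$. Thus $\zg\sh{-1}\cong R\zg$.

The Auslander-Reiten triangles of $\calw$ starting at $\zg,\zg_{10},\zg_{01},\zg_{11}$ are four homotopy cartesian squares. After adjusting signs, we paste them and obtain a triangle
\[\zg\xrightarrow{\,u\,}\zg_{20}\oplus\zg_{02}\to\zg_{22}\to\zg[1].\]
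Its terms lie in $\calz$, and $\zg_{22}=R^2\zg$. The map $u$ factors through the left almost split map $\zg\to\zg_{10}\oplus\zg_{01}$, so it is not a section.

Let $f\colon\zg\to Z$ be a morphism in $\calz$ that is not a section. Then $f$ factors through $\zg_{10}\oplus\zg_{01}$. The cones of $\zg_{10}\to\zg_{20}$ and $\zg_{01}\to\zg_{02}$ are boundary arcs by (W4), and $\Ext^1(\Delta,Z)=0$. Hence $f$ factors through $u$. So $u$ is left almost split in $\calz$, and also in $\curv$ because $\zg\notin\add\Delta$. Since $\zg$ and $\zg_{22}$ are indecomposable, the induced triangle is an Auslander-Reiten triangle.
\end{proof}

\section{Construction and properties of the checkerboard surface}

\subsection{The quiver and the algebra}
Let $Q$ be a finite connected quiver with at least one arrow and without loops and 2-cycles. Suppose we are given a set of oriented cycles without repeated arrows, called \emph{faces}, each with a sign. The \emph{link} of a vertex $i$ is the graph whose vertices are the arrows incident to $i$. It has one edge between $\za$ and $\zb$ for each face in which $\za$ ends at $i$ and is followed by $\zb$. We assume the following.
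\begin{itemize}
\item[(D1)] Every arrow lies in at least one face, and in at most one face of each sign.
\item[(D2)] Every link is a graph of Dynkin type $\mathbb A$.
\end{itemize}
These are the dimer models with boundary of \cite{BKM} that have no interior vertices. An arrow that lies in only one face is a \emph{boundary arrow}. The ends of each link are boundary arrows.

\begin{definition}\label{def B}
Let $W$ be the sum of the positive faces minus the sum of the negative faces. Let $J\subset\kb Q$ be the ideal generated by the cyclic derivatives $\partial_\za W$ for all arrows $\za$. If $B=\kb Q/J$ is finite-dimensional, we call it a \emph{dimer graph algebra}.
\end{definition}

The \emph{dual graph} $G$ has the faces and the arrows as vertices, and each face is joined to its arrows. It is a subdivision of the dual graph in \cite{SS1}. If $G$ is a tree, then $Q$ is a dissected polygon whose chordless cycles are the faces. This is the case of dimer tree algebras.

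Let $\widetilde G$ be the universal covering tree of $G$. Each link defines a walk in $G$ without backtracking, so its lifts are paths in $\widetilde G$. We obtain a covering quiver $\widetilde Q\to Q$ whose arrows and faces are those of $\widetilde G$ and whose vertices are the lifts of the links. Thus:
\begin{equation}\label{eq tree}
\text{the arrows and faces that contain a given vertex of $\widetilde Q$ form a path in the tree $\widetilde G$.}
\end{equation}
A face of $\widetilde Q$ has no repeated vertices, since such a path passes through it at most once. Two faces of $\widetilde Q$ share at most one arrow. Moreover, two vertices of $\widetilde Q$ are joined by at most one arrow. Otherwise their paths in $\widetilde G$ would share two arrows of one face, but two arrows of a face have at most one common vertex.

A \emph{zigzag} is a maximal path $\za_1\za_2\cdots\za_\ell$, possibly infinite, such that each $\za_k\za_{k+1}$ is a subpath of a face $C_k$ and the signs of the $C_k$ alternate. These are the cycle paths of \cite{SS1}. Each pair of consecutive arrows of a face extends uniquely to a zigzag. A finite zigzag has length $\ell\ge2$, and it begins and ends with boundary arrows. An infinite zigzag is periodic.

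Let $\fm$ be the arrow ideal of $\kb Q$.

\begin{lemma}\label{lem algebra}
\begin{itemize}
\item[(a)] Every linear combination of all the faces with nonzero coefficients is obtained from $W$ by rescaling arrows.
\item[(b)] If the lift of a path $w$ to $\widetilde Q$ visits some vertex twice, then $w\in\fm J+J\fm$.
\item[(c)] If $B$ is finite-dimensional, then $J$ contains a power of $\fm$, and every zigzag is finite.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose a spanning tree of $G$ rooted at a boundary arrow. Go through the faces in order of decreasing distance from the root, and correct the coefficient of each by rescaling its parent arrow. Any other face containing that arrow is closer to the root.

(b) Put $J'=\fm J+J\fm$. Each edge of the link of $i$ gives a face written as a cycle starting at $i$. Let $c_1,\dots,c_r$ be these cycles, in order. As $\za$ runs through the arrows at $i$, the elements $\za\,\partial_\za W$ and $(\partial_\za W)\za$ of $J'$ show that $c_1\in J'$ and $c_k-c_{k+1}\in J'$. So every face, with any starting point, lies in $J'$.

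It suffices to treat the case where $w$ lifts to a nontrivial closed path, which we also call $w$. Choose a finite set $\mathcal T$ of faces of $\widetilde Q$, connected through common arrows, that contains all arrows of $w$. We use induction on $|\mathcal T|$. Passing to a subpath, we may assume that $w$ is a simple cycle. If $|\mathcal T|=1$, then $w$ is a face.

Otherwise $\mathcal T$ has at least two leaves. A leaf is a face $C$ that shares exactly one arrow $\epsilon$ with another face $C'$ of $\mathcal T$. By \eqref{eq tree}, the inner vertices of the path $\partial_\epsilon C$ lie in no other face of $\mathcal T$. We can therefore choose the leaf $C$ so that $w$ does not start at one of these vertices. Since $\partial_\epsilon C$ has length at least two, either $w$ uses none of its arrows, or $w$ contains it as a proper subpath. In the second case we replace $\partial_\epsilon C$ by $\partial_\epsilon C'$, which changes $w$ by an element of $J'$. In both cases we can then remove $C$ from $\mathcal T$.

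(c) The terms of each relation lift to parallel paths in $\widetilde Q$. By (b), the initial subpaths of a nonzero path lift to paths with distinct endpoints, so they are linearly independent in $B$. Hence nonzero paths have length less than $\dim B$.

Suppose there is an infinite zigzag. Lift it to $\widetilde Q$ and write $C_k=\za_k\za_{k+1}v_k$. The $\za_k$ and $C_k$ form an infinite path in $\widetilde G$. Consider the path $v=v_{2n}v_{2n-2}\cdots v_0$. Since $\widetilde G$ is a tree, no face contains both an arrow of $v_{k+2}$ and an arrow of $v_k$, and the only face containing two arrows of $v_k$ is $C_k$. As $v_k$ omits two arrows of $C_k$, the path $v$ has no subpath of the form $\partial_\za C$. So $v$ is nonzero in $B$ for every $n$, a contradiction.
\end{proof}

\subsection{The construction}
From now on in this section, $B$ is a dimer graph algebra.

\subsubsection{Shaded tiles}
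For each face $C$, take a polygon $T_C$ with the sign of $C$. Label its corners by the arrows of $C$ and its sides by the vertices of $C$, so that $C$ is read counterclockwise. For each boundary arrow $\za$, take a triangle $T_\za$ whose sign is opposite to that of the face containing $\za$. In counterclockwise order, it has a side labeled $s(\za)$, a corner labeled $\za$, a side labeled $t(\za)$, and an unlabeled side, its \emph{base}.

Orient the labeled sides counterclockwise in positive tiles and clockwise in negative tiles. Each arrow labels one corner of a positive tile and one corner of a negative tile. Identify these two corners.

\subsubsection{White regions}
A zigzag $\za_1\cdots\za_\ell$ determines a chain of $\ell+1$ sides, with labels $s(\za_1),t(\za_1),\dots,t(\za_\ell)$. They belong to the tiles
\begin{equation}\label{eq chain}
T_{\za_1},\ T_{C_1},\ \dots,\ T_{C_{\ell-1}},\ T_{\za_\ell},
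\end{equation}
whose signs alternate. Each labeled side occurs exactly once in these chains. If $\ell$ is odd, identify the two ends of the chain. If $\ell$ is even, join them by a new unlabeled side. In both cases, attach a white disc along the resulting loop.

\subsubsection{The surface}
Around the point $\za$ there are now four regions, alternately shaded and white, and opposite sides have the same label. So we obtain a compact oriented surface $\cals$, the \emph{checkerboard surface}. It is a thickening of $G$, where the cyclic order at a face is the order of its arrows. Its boundary consists of the unlabeled sides, and its marked points are the ends of the bases.

The sides labeled $i$ follow the link of $i$, and their orientations agree. They form an embedded oriented arc $\rho(i)$, the \emph{radical line} of $i$. The lifts of the radical lines to $\widetilde\cals$ correspond to the vertices of $\widetilde Q$.

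A marked point is negative if a radical line starts there, and positive if one terminates there. The orientations alternate along each chain. Hence the two ends of a chain have the same sign if $\ell$ is odd, and opposite signs if $\ell$ is even. The ends of a base also have opposite signs. So the signs are well defined and alternate along the boundary, and $\cals$ is a marked surface.

\subsection{Properties of $\cals$}

\begin{lemma}\label{lem position}
The crossing points of the radical lines correspond to the arrows of $Q$. At the point $\za\colon i\to j$, the line $\rho(j)$ crosses $\rho(i)$ from right to left. The radical lines are 2-arcs in minimal position.
\end{lemma}

\begin{proof}
In the positive tile at $\za$, one arrives along $\rho(i)$ and turns left onto $\rho(j)$. This gives the direction of the crossing.

Two lifted lines cross at most once, since two vertices of $\widetilde Q$ are joined by at most one arrow. Suppose that two lifted lines share an endpoint. Then they correspond to $s(\za_1)$ and $t(\za_\ell)$, for a zigzag in $\widetilde Q$ of odd length $\ell\ge3$. The path \eqref{eq tree} of $s(\za_1)$ begins with $\za_1,C_1$ and continues with the arrow preceding $\za_1$ in $C_1$. This arrow is not $\za_2$. Dually, the path of $t(\za_\ell)$ begins with $\za_\ell,C_{\ell-1}$ and avoids $\za_{\ell-1}$. The two paths are therefore separated in $\widetilde G$ by $\za_2$, and the two lines do not cross.

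So the radical lines are in minimal position. Each of them has a crossing, so none is homotopic to a boundary segment.
\end{proof}

\begin{lemma}\label{lem polygons}
The only immersed polygons with sides on radical lines and convex corners at crossing points are the tiles $T_C$.
\end{lemma}

\begin{proof}
Such a polygon is disjoint from $\partial\cals$. The number of preimages of a point is constant on the interior of each region. It is therefore zero on the regions that touch $\partial\cals$, and these include all white regions and all triangles $T_\za$. Every point of a radical line lies in the closure of a white region, so the interior of the polygon meets no radical line. It thus covers the interior of a single tile $T_C$, and this covering is a homeomorphism.
\end{proof}

\begin{prop}\label{prop filling}
For every 2-curve $X$ there are vertices $i,j$ with $c(X,\rho(i))\ne0$ and $c(\rho(j),X)\neq0$.
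\end{prop}

\begin{proof}
Define the \emph{height} of a region to be $1$ for positive tiles, $0$ for white regions and $-1$ for negative tiles. Positive tiles lie to the left of their labeled sides, and negative tiles lie to the right. So the height increases by one whenever we cross a radical line from its right to its left.

We call the lifts of the radical lines to $\widetilde\cals$ simply lines. Let each of $p,q\in\widetilde\cals$ be a marked point or an interior point of a region. Choose a path from $p$ to $q$ that avoids the crossing points and has as few crossings with lines as possible.

\emph{Claim. This path crosses only the lines that strictly separate $p$ from $q$, and it crosses each of them once.}

Otherwise, it meets some line $L$ at two consecutive points $x,y$, of which at least one is a crossing and the other may be $p$ or $q$. Replace the part between $x$ and $y$ by a path running alongside $L$, so as to remove a crossing with $L$. The new part crosses only the lines that cross $L$ between $x$ and $y$, once each. By Lemma~\ref{lem position}, such a line has no other point in common with $L$. So it separates $x$ from $y$, and the old part crossed it as well. This contradicts minimality and proves the claim.

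Suppose that $X$ is closed. The total change of height along $X$ is zero, so
\[\textstyle\sum_ic(X,\rho(i))=\sum_ic(\rho(i),X).\]
Assume that both sums vanish. Let $g$ be a deck transformation corresponding to $X$, and let $p$ be an interior point of a region. For each $i$, the curve $X$ has a representative disjoint from $\rho(i)$. Following its lift, we see that the number of lifts of $\rho(i)$ separating $p$ from $g^np$ is bounded independently of $n$. By the claim, all the points $g^np$ can be reached from $p$ with a bounded number of crossings. This is impossible, because they lie in infinitely many regions and each region has finitely many sides.

Now suppose that $X$ is a 2-arc, with a lift from the negative point $p$ to the positive point $q$. The lines that strictly separate $p$ from $q$ correspond to the crossings of $X$ with the radical lines in minimal position. Assume that all these crossings have the same direction. Then the height is strictly monotone along the sequence of regions visited by our path. So the path has at most two crossings.

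The only shaded tiles that contain marked points are the triangles $T_\za$. If the path starts in a triangle and leaves it, then by the claim it uses the labeled side not containing $p$. It then enters a white region containing the other end $p'$ of the base, and $p'$ is positive. Dually, if the path ends by entering a triangle, it comes from a white region containing the other end $q'$ of the base, and $q'$ is negative. Also, a region contains at most two marked points, and if it contains two, they are the ends of a boundary segment.

If there is no crossing, then $p$ and $q$ lie in one region. If there is one crossing, then $q=p'$ or $p=q'$. In these cases $X$ is a boundary arc, a contradiction. If there are two crossings, the path runs through a triangle, a white region, and a triangle of the opposite sign. The white region contains $p'$ and $q'$, which have opposite signs, so its zigzag has even length. But then the two triangles in \eqref{eq chain} have the same sign, again a contradiction.
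\end{proof}

\section{The functor from modules to curves}

\subsection{Maurer-Cartan algebras}
In this subsection and the next, $\calw$ is any Hom-finite Krull-Schmidt category that is the homotopy category of a pretriangulated $A_\infty$-category, graded by $\mathbb Z$ or by $\mathbb Z/2$. Let $\Delta,\calz,\calu$ be as in Section~\ref{sect IY}. Fix objects $\rho(1),\dots,\rho(n)\in\calz$, not necessarily pairwise non-isomorphic, and let $\rho$ be their direct sum.

Choose a minimal $A_\infty$-model for these objects. Let $Q$ be the quiver whose arrows $\za\colon i\to j$ index a basis $x_\za$ of $\Ext^1(\rho(i),\rho(j))$. For a path $w=\za_1\cdots\za_d$ from $i$ to $j$, put
\[\mu(w)=\mu^d(x_{\za_d},\dots,x_{\za_1})\in\Ext^2(\rho(i),\rho(j)).\]
Choose bases of the spaces $\Ext^2(\rho(i),\rho(j))$, and expand
\[\sum_w w\otimes\mu(w)=\sum_y r_y\otimes y,\]
where $y$ runs through these bases and $r_y$ lies in the completed path algebra $\widehat{\kb Q}$. The \emph{Maurer-Cartan algebra} $B(\rho)$ is the quotient of $\widehat{\kb Q}$ by the closed ideal generated by the $r_y$.

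An $A_\infty$-isomorphism between two minimal models induces an automorphism of $\widehat{\kb Q}$ that identifies the two ideals. So $B(\rho)$ does not depend on the model, see \cite{Seg}. We may thus take the model to be strictly unital \cite[Lemma 2.1]{Se1}.

For a nilpotent representation $M$ of $Q$, consider
\[\Phi M=\Big(\bigoplus_iM_i\otimes\rho(i),\ \ \delta_M=\sum_\za M_\za\otimes x_\za\Big).\]
The Maurer-Cartan equation for $\delta_M$ reads $\sum_wM_w\otimes\mu(w)=0$. Thus $\Phi M$ is a twisted complex if and only if $M$ is a $B(\rho)$-module. Setting $\Phi f=\sum_i f_i\otimes1_{\rho(i)}$, we obtain the standard functor $\Phi\colon\textup{mod}\,B(\rho)\to\calw$. It satisfies $\Phi S(i)=\rho(i)$.

\begin{lemma}\label{lem theta}
There is a natural surjection
\[\theta\colon\Ext^1_{B(\rho)}(M,N)\to\Ext^1_\calw(\Phi M,\Phi N)\]
such that $\Phi$ sends a short exact sequence of class $\xi$ to a triangle with connecting morphism $\theta(\xi)$. In particular, $\Phi$ takes values in $\calz$.
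\end{lemma}

\begin{proof}
The cochains of degree one from $\Phi M$ to $\Phi N$ are exactly the sums $z=\sum_\za z_\za\otimes x_\za$, with linear maps $z_\za\colon M_{s(\za)}\to N_{t(\za)}$. Such a family of maps also defines an extension $0\to N\to E_z\to M\to0$ of nilpotent representations of $Q$, and $\delta_{E_z}=\delta_N+\delta_M+z$.

The Maurer-Cartan equation for $\delta_{E_z}$ says that $z$ is a cocycle. So $E_z$ is a $B(\rho)$-module if and only if $z$ is a cocycle. In that case there is a triangle $\Phi N\to\Phi E_z\to\Phi M\to\Phi N[1]$ whose connecting morphism is $[z]$, up to a universal sign.

Every extension of modules is of the form $E_z$. It splits if and only if $z_\za=N_\za f_{s(\za)}-f_{t(\za)}M_\za$ for some linear maps $f_i\colon M_i\to N_i$, and then $z$ is the coboundary of $\sum f_i\otimes1$. Hence $\theta$ is well defined and surjective. By strict unitality, pullback and pushout of $E_z$ along a morphism $f$ correspond to composition of $z$ with $\Phi f$, so $\theta$ is natural. The last statement holds because $\calz$ is closed under extensions.
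\end{proof}

\subsection{A criterion for equivalence}

\begin{thm}\label{thm criterion}
Suppose that
\begin{itemize}
\item[(i)] $B=B(\rho)$ is finite-dimensional and Iwanaga-Gorenstein of dimension at most 1;
\item[(ii)] $\Ext^1(X,\rho)\ne0$ and $\Ext^1(\rho,X)\ne0$ for every $X\in\calz$ that is not in $\add\Delta$.
\end{itemize}
Then $\Phi$ induces a triangle equivalence $\uPhi\colon\scmp B\to\calu$, and $\uPhi(\rad P(i))\cong\rho(i)\sh{-1}$.
\end{thm}

\begin{proof}
\emph{Step 1: $\uPhi$ is a full triangle functor.} By Lemma~\ref{lem theta}, $\Ext^1(\Phi B,\rho)$ is a quotient of $\Ext^1_B(B,B/\rad B)=0$. So $\Phi B\in\add\Delta$ by (ii), and $\Phi$ induces a functor $\uPhi\colon\scmp B\to\calu$.

For $N\in\cmp B$, choose an exact sequence $0\to N\to P\to\zO^{-1}N\to0$ in $\cmp B$ with $P$ projective. Its image under $\theta$ defines, through \eqref{eq IY}, a natural isomorphism $\uPhi\zO^{-1}N\cong(\uPhi N)\sh1$. With this identification, and by naturality of $\theta$, the map induced by $\uPhi$ on
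\[\underline{\Hom}_B(M,\zO^{-1}N)=\Ext^1_B(M,N)\]
is $\theta$. The triangles of $\scmp B$ come from short exact sequences, so $\uPhi$ is a triangle functor. It is full because $\theta$ is surjective. The sequence $0\to\rad P(i)\to P(i)\to S(i)\to0$ gives $\uPhi(\rad P(i))\cong\rho(i)\sh{-1}$.

\smallskip
\emph{Step 2: $\uPhi$ kills no non-projective summand of $\fr=\rad B$.} Put $S=B/\fr$. Since $\Ext^2_B(S,B)=0$, the connecting map
\[\Ext^1_B(S,S)\to\Ext^2_B(S,\fr)\cong\Ext^1_B(\fr,\fr)\]
is surjective. Hence $\dim\Ext^1_B(\fr,\fr)\le|Q_1|$. On the other hand, Step 1 and \eqref{eq IY} give $\Ext^1(\Phi\fr,\Phi\fr)\cong\Ext^1(\rho,\rho)$, which has dimension $|Q_1|$. So the surjection $\theta$ is bijective on $\Ext^1_B(\fr,\fr)$.

Every object of $\scmp B$ is of the form $\zO N$. Applying the horseshoe lemma to a composition series of $N$, we see, as in \cite[Section 2]{SS4}, that
\begin{equation}\label{eq gen}
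\text{every object of $\scmp B$ is an iterated extension of objects of $\add\fr$.}
\end{equation}
Let $\fr'$ be a summand of $\fr$ with $\uPhi\fr'=0$. Then $\Ext^1_B(\fr',\fr)=0$, since $\theta$ is injective on this space. By \eqref{eq gen} we get $\Ext^1_B(\fr',\zO\fr')=0$, so $\fr'$ is projective.

\smallskip
\emph{Step 3: $\uPhi$ is faithful.} We adapt an argument of Rickard \cite{Ri}. Let $f\colon M\to N$ satisfy $\uPhi f=0$, and complete it to a triangle $M\xrightarrow{f}N\xrightarrow{g}N'\to\zO^{-1}M$. Then $\uPhi g$ is a section. By fullness there is $h\colon N'\to N$ with $\uPhi(hg)=1$. If $hg$ is invertible, then $f=0$, because $gf=0$.

First let $N$ be an indecomposable non-projective summand of $\fr$. Then $\uPhi N\ne0$ by Step 2. So $hg$ is not nilpotent, and it is invertible because the endomorphism ring of $N$ is local. Consequently, an object $K$ with $\uPhi K=0$ satisfies $\underline{\Hom}_B(K,\fr)=0$, and then $K=0$ by \eqref{eq gen}.

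For arbitrary $N$, the cone of $hg$ is killed by $\uPhi$, so it is zero. Thus $hg$ is invertible and $f=0$.

\smallskip
\emph{Step 4: $\uPhi$ is dense.} The essential image $\calu'$ of $\uPhi$ is a triangulated subcategory of $\calu$ containing $\rho$. It is closed under summands, because $\uPhi$ is fully faithful and idempotents split in $\scmp B$. We show that it is contravariantly finite, by the usual ghost lemma argument.

Let $X_0\in\calu$. Choose triangles $Y_k\to X_k\to X_{k+1}\to Y_k\sh1$ in which $Y_k\to X_k$ is a right $\add\rho$-approximation. Let $N$ be a $B$-module and $\Phi N\to X_k$ a morphism in $\calu$. Its composition with $X_k\to X_{k+1}$ vanishes on $\Phi(\soc N)\in\add\rho$, so it factors through $\Phi(N/\soc N)$. By induction, every morphism $\Phi N\to X_0$ becomes zero in $X_l$, where $l$ is the Loewy length of $B$. The cocone $Y$ of $X_0\to X_l$ is an iterated extension of the $Y_k$, so it lies in $\calu'$. Thus $Y\to X_0$ is a right $\calu'$-approximation.

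By Wakamatsu's lemma \cite[Proposition 2.3]{IY}, the cone $X$ of a minimal right $\calu'$-approximation of $X_0$ satisfies $\Hom_\calu(\calu',X)=0$. In particular,
\[\Ext^1(\rho,X)\cong\Hom_\calu(\rho\sh{-1},X)=0.\]
By (ii), $X=0$ in $\calu$, and so $X_0\in\calu'$.
\end{proof}

\subsection{The Maurer-Cartan algebra of the radical lines}

\begin{prop}\label{prop MC}
Let $B$ be a dimer graph algebra, and let the $\rho(i)$ be its radical lines, as objects of the Fukaya category of $\cals$. Then $B(\rho)\cong B$.
\end{prop}

\begin{proof}
By (W2) and Lemma~\ref{lem position}, each arrow $\za\colon i\to j$ gives an odd basis element $x_\za$ from $\rho(i)$ to $\rho(j)$ and an even basis element $x_\za^*$ from $\rho(j)$ to $\rho(i)$. The remaining basis elements are chords, including the identities, and they are even. So the quiver of $\rho$ is $Q$.

We use the model of (W3). Let $w$ be a path whose lift to $\widetilde Q$ has no repeated vertex. Then $\mu(w)$ counts polygons with coherently oriented sides. The corner $y$ of such a polygon is not at a marked point, because the radical lines at a marked point either all start or all terminate there. By Lemma~\ref{lem polygons}, the polygon is a tile $T_C$.

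Hence the coefficient of $y$ in $\mu(w)$ is zero, unless $y=x_\za^*$ and $\za w$ is a face $C$. In that case it is a sign $\varepsilon_C$ that depends only on $C$. Every path $\partial_\za C$ occurs here, because the faces of $\widetilde Q$ have no repeated vertices.

Let $W'=\sum_C\varepsilon_CC$. Let $\widehat J\subset\widehat{\kb Q}$ be the closure of its Jacobian ideal, and put $\widehat J'=\fm\widehat J+\widehat J\fm$. By Lemma~\ref{lem algebra}(a) and (c), we have $\widehat{\kb Q}/\widehat J\cong B$, and $\widehat J'$ contains a power of $\fm$. By Lemma~\ref{lem algebra}(b), all the paths not considered above lie in $\widehat J'$. Therefore, modulo $\widehat J'$,
\[r_{x_\za^*}\equiv\partial_\za W',\qquad r_y\equiv0\quad\text{for all other $y$}.\]
So the closed ideal $I$ generated by the $r_y$ satisfies $\widehat J=I+\fm\widehat J+\widehat J\fm$. Substituting this equation into itself gives $I\subset\widehat J\subset I+\fm^k$ for all $k$. Since $I$ is closed, $I=\widehat J$.
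\end{proof}

\section{Main result}

\begin{proof}[Proof of Theorem~\ref{main thm}]
We apply Theorem~\ref{thm criterion} to the radical lines. Condition (i) holds by Proposition~\ref{prop MC} and Section~\ref{sect CM}. An object of $\calz$ outside $\add\Delta$ has a 2-curve as a summand, so condition (ii) holds by Proposition~\ref{prop filling} and \eqref{eq cross}. We obtain a triangle equivalence $\uPhi\colon\scmp B\to\curv$, and we put
\[F=\zO\circ\uPhi^{-1}.\]
Then (a) follows from Theorem~\ref{thm criterion}. Parts (b) and (e) follow from Proposition~\ref{prop curv} and $\tau^{-1}=\zO^2$, and (d) follows from \eqref{eq cross}.

For (c), let $M$ be a syzygy without projective summands. Apply $\Hom_B(M,-)$ to $0\to\rad P(i)\to P(i)\to S(i)\to0$. No map $M\to P(i)$ is surjective, and $\Ext^1_B(M,P(i))=0$. Thus
\[\Hom_B(M,S(i))\cong\Ext^1_B(M,\rad P(i)).\]
The module $\zO M$ has no projective summands either, because projectives are injective in $\cmp B$. Using the 3-Calabi-Yau property, we get
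\[\Hom_B(\zO M,S(i))\cong\Ext^2_B(M,\rad P(i))\cong D\Ext^1_B(\rad P(i),M).\]
For $M=FX$, these two spaces have dimensions $c(X,\rho(i))$ and $c(\rho(i),X)$, by (a) and (d). Their dimensions are the multiplicities of $P(i)$ in the projective covers of $M$ and $\zO M$.
\end{proof}

\begin{remark}\label{rem disc}
Let $\cals$ be a disc with $2N\ge6$ marked points. The 2-curves are then the 2-diagonals, and by Proposition~\ref{prop curv} the Auslander-Reiten quiver of $\curv$ is the translation quiver of Baur and Marsh \cite{BM}. This disc is also the checkerboard surface of a single oriented $N$-cycle. So $\curv$ is the stable module category of a self-injective Nakayama algebra, which is the mesh category of its Auslander-Reiten quiver. Thus $\curv$ is the category $\textup{Diag}(\cals)$ of \cite{SS1,SS2}. Our argument does not produce the explicit matrices for the presentations that were found in \cite{SS1} in the case of triangles.
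\end{remark}

\section{Consequences of the main result}\label{sect cons}

\subsection{Cohen-Macaulay type and resolutions}

\begin{corollary}
A dimer graph algebra has finitely many indecomposable syzygies if and only if its dual graph is a tree. Otherwise, it has a family of pairwise non-isomorphic indecomposable syzygies $M_\lambda$, $\lambda\in\kb^*$, that have the same projective cover and satisfy $\zO^2M_\lambda\cong M_\lambda$.
\end{corollary}

\begin{proof}
If $G$ is a tree, then $\cals$ is a disc and has finitely many 2-curves. Otherwise $\cals$ contains a primitive closed curve, and we take its local systems of rank one.
\end{proof}

\begin{corollary}
Suppose that the checkerboard surfaces of two dimer graph algebras have the same genus and the same list of numbers of marked points on their boundary components. Then the singularity categories of the two algebras are triangle equivalent.
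\end{corollary}

\begin{proof}
There is an orientation preserving diffeomorphism between the surfaces that respects the marked points and their signs. It identifies the categories of 2-curves.
\end{proof}

\begin{corollary}
Over a dimer graph algebra, the dimensions of the terms of any minimal projective resolution grow at most linearly.
\end{corollary}

\begin{proof}
It suffices to consider the modules $FX$. By Theorem~\ref{main thm}, the $n$-th term has $\sum_ic(R^nX,\rho(i))$ indecomposable summands. For a closed curve this number is periodic in $n$. For an arc, $R^nX$ is obtained from $X$ by dragging both ends $n$ steps along the boundary. Each step creates a bounded number of crossings, since at most two radical lines end at each marked point.
\end{proof}

\subsection{Rigidity and $\tau$-rigidity}

\begin{corollary}
The syzygy $FX$ is rigid if and only if $X$ is a 2-arc without self-crossings.
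\end{corollary}

\begin{proof}
At each self-crossing of an arc $\zg$ in minimal position, two parallel copies of $\zg$ cross once in each direction. So $\dim\Ext^1_B(F\zg,F\zg)$ is the number of self-crossings. If $X$ is closed, then $\tau FX\cong FX$ in $\scmp B$, and the Auslander-Reiten triangle gives a nonzero self-extension.
\end{proof}

A module $M$ is \emph{$\tau$-rigid} if $\Hom_B(M,\tau_BM)=0$, where $\tau_B$ is the Auslander-Reiten translation of $\textup{mod}\,B$. Let $f\colon P_1\to P_0$ be a minimal projective presentation of $M$. By \cite[Proposition 2.4]{AIR}, $M$ is $\tau$-rigid if and only if the map $\Hom_B(P_0,M)\to\Hom_B(P_1,M)$ induced by $f$ is surjective. The following proof is independent of the previous sections.

\begin{proof}[Proof of Theorem~\ref{thm tau}]
We write a path as its sequence of vertices. Let $Q$ be the quiver on the vertices $0,1,\dots,9$ that is the union of the eight oriented triangles
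\[0130,\quad0150,\quad0630,\quad1321,\quad1541,\quad6376,\quad1841,\quad0690 .\]
This is a triangulated decagon, with vertices $5,0,9,6,7,3,2,1,8,4$ in cyclic order. So $B$ is a dimer tree algebra whose chordless cycles are triangles. The seven interior arrows give the relations
\[130=150,\quad013=063,\quad301=321,\quad501=541,\quad306=376,\quad154=184,\quad630=690,\]
and the ten boundary arrows give the zero relations
\[015,\quad213,\quad132,\quad415,\quad763,\quad637,\quad841,\quad418,\quad906,\quad069.\]
A path is nonzero if and only if no path equivalent to it under the first list contains a path of the second list. We find the bases
\[P(5)=\langle e_5,50,54,501,506,5013\rangle,\qquad P(3)=\langle e_3,30,32,37,301,306,3018\rangle .\]

Let $U\subset P(5)\oplus P(3)$ be the submodule generated by $u=(501,0)$ and $v=(506,-306)$. It has the basis $u,\ v,\ (5013,0)$, and its top is $S(1)\oplus S(6)$. The module $M=(P(5)\oplus P(3))/U$ therefore has dimension 10, and its minimal projective presentation is
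\[f=(u\ \ v)\colon P(1)\oplus P(6)\to P(5)\oplus P(3).\]
Let $a$ and $b$ be the classes of $e_5$ and $e_3$ in $M$. Then $M_5=\kb a$ and $M_3=\kb b$.

\emph{$M$ is a syzygy.} In $B$ we have $1501=1301=1321=0$, as well as $1506=1306$ and $6306=6376=0$. So $a\mapsto(15,0)$ and $b\mapsto(13,63)$ define a morphism $M\to P(1)\oplus P(6)$. It acts on a basis of $M$ as follows.
\[\begin{array}{llll}
a\mapsto(15,0),&a\cdot54\mapsto(154,0),&a\cdot50\mapsto(150,0),&b\cdot30\mapsto(130,630),\\
b\mapsto(13,63),&b\cdot32\mapsto(0,632),&b\cdot37\mapsto(137,0),&b\cdot306\mapsto(1306,0),\\
b\cdot301\mapsto(0,6301),&b\cdot3018\mapsto(0,63018).
\end{array}\]
Every path in these images is a subpath of a member of one of the complete equivalence classes
\[\{154,184\},\qquad\{1306,1506,1376\},\qquad\{63018,63218,69018\}.\]
No member of these classes contains a zero relation, so all the paths are nonzero. The ten images lie at distinct vertices, except for the two at vertex $0$, and those two are linearly independent. Thus the morphism is injective.

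\emph{$M$ is indecomposable.} An endomorphism multiplies the generators $a$ and $b$ by scalars. These scalars are equal, because $a\cdot506=b\cdot306\ne0$.

\emph{$M$ is not $\tau$-rigid.} The map induced by $f$ is
\[M_5\oplus M_3\to M_1\oplus M_6,\qquad(x,y)\mapsto(x\cdot501,\ x\cdot506-y\cdot306).\]
Its first component vanishes, since $a\cdot501=0$. But $M_1$ contains the nonzero element $b\cdot301$, so the map is not surjective.
\end{proof}

\section{Examples}

\begin{example}\label{ex genus}
Let $g\ge0$ and $b\ge1$, and put $r=2g+b-1$. We construct a dimer graph algebra whose checkerboard surface has genus $g$ and $b$ boundary components.

Such a surface is the thickening of a ribbon graph with one vertex and $r$ loops. Take a positive face $C_0$ of length $4r+3$. Choose $2r$ pairwise disjoint arrows of $C_0$, and match them with the half-edges of the ribbon graph, in cyclic order. For each loop, with corresponding arrows $\zb,\zb'$, add two new arrows $\za\colon t(\zb)\to s(\zb')$ and $\za'\colon t(\zb')\to s(\zb)$, and declare $\zb\za\zb'\za'$ to be a negative face. Conditions (D1) and (D2) hold.

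The only arrow ending at $s(\za)$ is $\zb$, and the only arrow starting at $t(\za)$ is $\zb'$. Moreover $\zb\za\zb'=0$, since $\za'$ is a boundary arrow. So a new arrow can occur in a nonzero path only as its first or last arrow. The rest of the path runs along $C_0$, and it is shorter than $C_0$ by Lemma~\ref{lem algebra}(b). Thus $B$ is finite-dimensional. Its dual graph is the given ribbon graph, subdivided and with leaves added, so $\cals$ has the required topology.
\end{example}

\end{document}
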